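\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\Omega}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\cP}{\mathcal P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A sharp mass inequality and neutral mean field equations]
{A sharp mass inequality for Sinh-Gordon type equations: \\ the optimal uniqueness threshold for \\ neutral mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every bounded planar domain, the Joyce--Montgomery mean field equation for a neutral gas of point vortices has only the trivial solution for $\rho\le\pi j_0^2$, where $j_0$ is the first zero of the Bessel function $J_0$. The constant is optimal. This closes the gap between the uniqueness range $\rho\le 4\pi$ of Sawada, Suzuki and Takahashi and the obstruction at $\pi j_0^2$ found by Ricciardi. The proof rests on a sharp lower bound for the mass of nontrivial solutions of Sinh-Gordon type equations. The same bound covers every neutral distribution of vortex intensities and yields two sharp Onofri-type inequalities.
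\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{JM}
\left\{\begin{array}{ll}
-\D u=\rho\left(\dfrac{e^{u}}{\int_\O e^{u}\,dx}-\dfrac{e^{-u}}{\int_\O e^{-u}\,dx}\right) & \mbox{in }\O,\vspace{0.2cm}\\
u=0 & \mbox{on }\partial\O,
\end{array}\right.
\end{equation}
where $\O\subset\R^2$ is a bounded open set and $\rho>0$. Joyce and Montgomery \cite{JoMo} and Pointin and Lundgren \cite{PL} derived it within Onsager's statistical theory of two-dimensional turbulence \cite{On}. It describes a gas with equally many positive and negative point vortices: $u$ is the stream function and $-\rho$ is proportional to the inverse temperature. For existence and blow-up results on equations of this type see \cite{BP,JWYZ,OS}.

The function $u\equiv0$ solves \eqref{JM} for every $\rho$. It represents the uniformly mixed gas, while any other solution represents a macroscopic flow. We determine the largest range of $\rho$ in which no such flow exists, whatever the shape of the container.

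For vortices of one sign the corresponding question is well understood. The solution is unique in the whole range $\rho<8\pi$ in which the associated functional is coercive, see \cite{Su} for simply-connected domains and \cite{BL} for general ones. The functional of \eqref{JM} is also coercive for $\rho<8\pi$, but uniqueness was known only in half of this range.

\medskip

\noindent\textbf{Theorem A} (\cite{SST})\textbf{.} \emph{If $\O$ is a smooth, bounded, simply-connected domain and $\rho\le4\pi$, then $u\equiv0$ is the only solution of \eqref{JM}.}

\medskip

Nontrivial solutions with $\rho<8\pi$ were also found in \cite{SST}. Ricciardi \cite{Ri} then showed that uniqueness cannot be expected in general beyond
$$
\pi j_0^2\approx 5.783\,\pi,
$$
where $j_0=2.4048\ldots$ is the first positive zero of $J_0$. Later, Gui, Jevnikar and Moradifam \cite{GJM} applied the method of the Sphere Covering Inequality \cite{GM} to the companion equation \eqref{sinh} below, and again obtained the value $4\pi$. To our knowledge, the range $4\pi<\rho\le\pi j_0^2$ has remained open for both equations. We prove that uniqueness holds in all of it.

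Throughout the paper, solutions are weak solutions in $H^1_0(\O)$, and no regularity or topological assumption is made on $\O$ unless stated. By the Moser--Trudinger inequality, the right-hand side of each mean field equation below belongs to $L^2(\O)$, so its solutions are bounded.

\subsection{The mass inequality}
Once the nonlocal terms are frozen, all the problems considered here take the form
\begin{equation}\label{gen}
-\D u=\Phi'(u)\quad\mbox{in }\O,\qquad u\in H^1_0(\O)\cap L^\infty(\O).
\end{equation}
We call $\int_\O\Phi(u)\,dx$ the \emph{mass} of the solution.

\begin{df}
A function $\Phi\in C^3(\R)$ is admissible if
\begin{equation}\label{adm}
\Phi''>0\qquad\mbox{and}\qquad|\Phi'''|\le\Phi''\le\Phi\qquad\mbox{in }\R.
\end{equation}
\end{df}

\begin{example}\label{ex}
\emph{Let $\omega$ be a finite positive measure on $[-1,1]$ which is not concentrated at $0$. Then $\Phi(t)=\int e^{\alpha t}\,\omega(d\alpha)$ is admissible. The model case $\Phi(t)=\cosh t$ gives the Sinh-Gordon equation.}
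\end{example}

The basic estimate is the following.

\begin{thm}\label{thm:mass}
Let $\Phi$ be admissible with $\Phi'(0)=0$, and let $u\not\equiv0$ solve \eqref{gen}. Then
$$
\int_\O\Phi(u)\,dx>\pi j_0^2.
$$
\end{thm}

In \eqref{JM} the nonlinearity need not vanish at the boundary value of $u$. Instead, it has zero integral, and under this condition the bound doubles.

\begin{thm}\label{thm:mass2}
Let $\Phi$ be admissible and let $u\not\equiv0$ be a solution of \eqref{gen} such that
\begin{equation}\label{flux}
\int_\O\Phi'(u)\,dx=0.
\end{equation}
Then
$$
\int_\O\Phi(u)\,dx>2\pi j_0^2.
$$
\end{thm}

Both constants are optimal, see Section \ref{sec:sharp}.

The general strategy is that of \cite{Ba,GM,Su}: an isoperimetric inequality on the level sets forces a second solution to carry a definite amount of mass. See also \cite{Lu}, where the isoperimetric profile is used for problems with zero total flux. The value $4\pi$ comes from the Alexandrov--Bol inequality, that is, from a comparison with the round sphere. This loses information for the Sinh-Gordon equation, whose small solutions are governed by the flat metric.

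We therefore start from the identity $\int\Phi'(u)^2=\int\Phi''(u)|\n u|^2$ and estimate its right-hand side one level at a time, by comparison with Euclidean disks. This gives Theorem \ref{thm:mass}. Theorem \ref{thm:mass2} does not follow by applying the same argument on $\{\Phi'(u)>0\}$ and on $\{\Phi'(u)<0\}$, because on the larger of these sets the isoperimetric information is weaker. We show that the resulting loss is smaller than an explicit gain on the other set.

\subsection{The Joyce--Montgomery equation}
The main result of the paper is the following.

\begin{thm}\label{thm:JM}
We have:

\smallskip
$(i)$ If $\O\subset\R^2$ is a bounded open set and $0<\rho\le\pi j_0^2$, then $u\equiv0$ is the only solution of \eqref{JM}.

\smallskip
$(ii)$ For every $\rho\in(\pi j_0^2,8\pi)$ there is a smooth, bounded, simply-connected domain on which \eqref{JM} has a nontrivial solution.
\end{thm}

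The new statement is $(i)$. Part $(ii)$ is essentially the observation of \cite{Ri}, and we include a short proof.

\subsection{Variable intensities}
Let $\cP$ be a Borel probability measure on $[-1,1]$, describing the intensities of the vortices. We call $\cP$ \emph{neutral} if $\int\alpha\,\cP(d\alpha)=0$. Two mean field equations are associated with $\cP$: that of Sawada and Suzuki \cite{SS},
\begin{equation}\label{SS}
-\D u=\rho\int_{[-1,1]}\frac{\alpha\,e^{\alpha u}}{\int_\O e^{\alpha u}\,dx}\,\cP(d\alpha),\qquad u\in H^1_0(\O),
\end{equation}
and that of Neri \cite{Ne},
\begin{equation}\label{Neri}
-\D u=\rho\,\frac{\int_{[-1,1]}\alpha\,e^{\alpha u}\,\cP(d\alpha)}{\int_\O\int_{[-1,1]}e^{\alpha u}\,\cP(d\alpha)\,dx},\qquad u\in H^1_0(\O).
\end{equation}
For $\cP=\frac12(\delta_1+\delta_{-1})$, equation \eqref{SS} with parameter $2\rho$ is \eqref{JM}, while \eqref{Neri} becomes
\begin{equation}\label{sinh}
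-\D u=\rho\,\frac{\sinh u}{\int_\O\cosh u\,dx},\qquad u\in H^1_0(\O).
\end{equation}

\medskip

\noindent\textbf{Theorem B} (\cite{GJM})\textbf{.} \emph{If $\O$ is a smooth, bounded, simply-connected domain and $\rho\le4\pi$, then $u\equiv0$ is the only solution of \eqref{sinh}.}

\medskip

We obtain the best thresholds that are independent of $\O$ and of the neutral measure $\cP$.

\begin{thm}\label{thm:P}
Let $\O\subset\R^2$ be a bounded open set and let $\cP$ be neutral.

\smallskip
$(i)$ If $0<\rho\le2\pi j_0^2$, then $u\equiv0$ is the only solution of \eqref{SS}.

\smallskip
$(ii)$ If $0<\rho\le\pi j_0^2$, then $u\equiv0$ is the only solution of \eqref{Neri}.

\smallskip
\noindent Neither constant can be increased, even for $\cP=\frac12(\delta_1+\delta_{-1})$ and smooth simply-connected domains.
\end{thm}

For \eqref{sinh} the method also takes the shape of $\O$ into account. Let $\lambda_1(\O)$ be the first Dirichlet eigenvalue, so that $\lambda_1(\O)|\O|\ge\pi j_0^2$ by the Faber--Krahn inequality.

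\begin{thm}\label{thm:exact}
Let $\O\subset\R^2$ be a bounded open set.

\smallskip
$(i)$ If $0<\rho\le\min\left\{\lambda_1(\O)|\O|,\frac{32\pi}{5}\right\}$, then $u\equiv0$ is the only solution of \eqref{sinh}.

\smallskip
$(ii)$ If $\lambda_1(\O)|\O|<\rho<8\pi$, then \eqref{sinh} has a nontrivial solution.
\end{thm}

Thus the uniqueness threshold of \eqref{sinh} equals $\lambda_1(\O)|\O|$ whenever this number is at most $32\pi/5$. For example, it is $\pi j_0^2$ on a disk and $2\pi^2$ on a square. For the remaining domains we do not determine the individual threshold.

\medskip

\noindent\textbf{Open problem.} Can $32\pi/5$ be replaced by $8\pi$ in Theorem \ref{thm:exact}?

\medskip

Finally, uniqueness implies two exponential inequalities without additive constants. The symbol $\fint$ denotes the average.

\begin{cor}\label{cor}
Let $\O\subset\R^2$ be a bounded open set. For every $u\in H^1_0(\O)$,
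\begin{align}
\ln\fint_\O e^{u}\,dx+\ln\fint_\O e^{-u}\,dx&\le\frac{1}{2\pi j_0^2}\int_\O|\n u|^2\,dx,\label{on1}\\
\ln\fint_\O\cosh u\,dx&\le\frac{1}{2\pi j_0^2}\int_\O|\n u|^2\,dx,\label{on2}
\end{align}
with equality only for $u\equiv0$. In each inequality the constant is the smallest one valid for all $\O$.
\end{cor}

Section \ref{sec:mass} contains the one-dimensional inequalities, the level set estimates and the proof of Theorem \ref{thm:mass}. Theorem \ref{thm:mass2} is proved in Section \ref{sec:flux}. The uniqueness statements are deduced in Section \ref{sec:uniq}, and Section \ref{sec:sharp} deals with optimality and with Corollary \ref{cor}.

\section{The mass inequality}\label{sec:mass}

From now on we write
\begin{equation}\label{sigma}
\s=\frac{j_0^2}{4},\qquad dm=\frac{dx}{4\pi}.
\end{equation}
The only numerical information we need is $1<\s<1.45$.

We begin with two inequalities of Hardy type. The first is the Poincar\'e inequality on a disk, in dual form.

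\begin{lem}\label{lem:bessel}
Let $q\ge0$ be bounded and measurable on $(0,r)$, and let $F(s)=\int_0^sq$. Then
$$
\int_0^r\frac{F^2}{s}\,ds\le\frac r\s\int_0^rq^2\,ds.
$$
\end{lem}

\begin{proof}
Let $B$ be the disk of radius $2\sqrt r$ centered at the origin, so that $\lambda_1(B)=\s/r$. Put $s=|x|^2/4$ and $f(x)=q(s)$, and let $w\in H^1_0(B)$ solve $-\D w=f$. Then $w$ is radial and $2\pi|x|\,|\n w|=4\pi F(s)$, that is, $|\n w|^2=F(s)^2/s$. Moreover,
$$
\|\n w\|_2^2=\int_Bfw\,dx\le\lambda_1(B)^{-1/2}\|f\|_2\|\n w\|_2 .
$$
Hence $\|\n w\|_2^2\le\frac r\s\|f\|_2^2$, which is the claim in the variable $s$.
\end{proof}

The second inequality is of the kind studied by Bliss \cite{Bl}. Its constant is not optimal. What matters is that $\frac58<\frac1\s$.

\begin{lem}\label{lem:cubic}
Let $q$ and $F$ be as in Lemma \ref{lem:bessel}, with $F(r)>0$. Then
$$
\int_0^r\frac{qF^2}{s}\,ds<\frac58\,F(r)\int_0^rq^2\,ds.
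$$
\end{lem}

\begin{proof}
By homogeneity we may assume $F(r)=1$. Extend $q$ by zero, so that $F=1$ on $[r,\infty)$. For $\xi\in[0,1]$ set
$$
k(\xi)=\xi\sqrt{1-\xi},\qquad K(\xi)=\int_0^\xi k(\tau)\,d\tau.
$$
Since $\sqrt{1-\tau}=1-\tau/(1+\sqrt{1-\tau})$, we have
$$
2K(\xi)-k(\xi)^2=\xi^3\left(1-\int_0^1\frac{2\tau^2}{1+\sqrt{1-\xi\tau}}\,d\tau\right).
$$
The bracket is strictly decreasing in $\xi$ and equals $2K(1)=\frac8{15}$ at $\xi=1$. Thus $2K-k^2\ge\frac8{15}\xi^3$, with strict inequality for $0<\xi<1$.

Now use $\big(q-k(F)/s\big)^2\ge0$ and integrate by parts twice:
\begin{align*}
\int_0^rq^2\,ds&\ge\int_0^\infty\left(\frac{2q\,k(F)}{s}-\frac{k(F)^2}{s^2}\right)ds=\int_0^\infty\frac{2K(F)-k(F)^2}{s^2}\,ds\\
&>\frac8{15}\int_0^\infty\frac{F^3}{s^2}\,ds=\frac85\int_0^r\frac{qF^2}{s}\,ds.
\end{align*}
There are no boundary terms, because $F$ is bounded and $F(s)=O(s)$ at the origin.
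\end{proof}

A bounded nonincreasing function $w\ge0$ on $(0,a)$ can be written almost everywhere as
\begin{equation}\label{layer}
w=\int_0^\infty\mathbf 1_{(0,r(\tau))}\,d\tau,\qquad r(\tau)=|\{w>\tau\}|.
\end{equation}
Let $q$ be positive and bounded on $(0,a)$. Applying the two lemmas with $r=r(\tau)$ and integrating in $\tau$, we obtain
\begin{align}
\int_0^aw\,\frac{F^2}{s}\,ds&\le\frac1\s\left(\int_0^aw\,ds\right)\left(\int_0^aq^2\,ds\right),\label{H1}\\
\int_0^awq\,\frac{F^2}{s}\,ds&\le\frac58\left(\int_0^awq\,ds\right)\left(\int_0^aq^2\,ds\right).\label{H2}
\end{align}
The inequality \eqref{H2} is strict unless $w=0$ a.e.

\medskip

Next we fix the notation for the proofs of both mass inequalities. Let $u$ be as in Theorem \ref{thm:mass} or in Theorem \ref{thm:mass2}. Since $u\not\equiv0$, we have $\Phi'(u)\not\equiv0$. The strictly increasing function $\Phi'$ has exactly one zero $t_*$. Indeed, $t_*=0$ in Theorem \ref{thm:mass}, while under \eqref{flux} the function $\Phi'(u)$ takes both signs.

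Replacing $\Phi$ by $\Phi/\Phi(t_*)$ and dilating $\O$ by the factor $\sqrt{\Phi(t_*)}$ preserves the hypotheses and the mass. So we assume
\begin{equation}\label{norm}
\min_\R\Phi=\Phi(t_*)=1.
\end{equation}
Define
$$
\O_\pm=\{x\in\O:\pm(u(x)-t_*)>0\},\qquad M_\pm=\int_{\O_\pm}\Phi(u)\,dm,
$$
and let $a=m(\O_+)$, $b=m(\O_-)$. The reflection
\begin{equation}\label{refl}
u\mapsto-u,\qquad\Phi(t)\mapsto\Phi(-t)
\end{equation}
preserves the hypotheses and exchanges $\O_+$ with $\O_-$. Hence we may assume $a>0$. Under \eqref{flux}, both $a$ and $b$ are positive.

Let $\mu(t)=m(\{x\in\O:u(x)>t\})$, and let $u^*(s)=\inf\{t:\mu(t)\le s\}$ be the decreasing rearrangement of $u$. For $0<s<a$ put
$$
q(s)=\Phi'(u^*(s)),\qquad F(s)=\int_0^sq,
$$
and set
$$
\g=F(a)=\int_{\O_+}\Phi'(u)\,dm,\qquad Q=\int_0^aq^2\,ds=\int_{\O_+}\Phi'(u)^2\,dm.
$$
The function $q$ is positive, bounded and nonincreasing. Finally, let
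$$
I(s)=\left\{\begin{array}{ll}
s&\mbox{in the setting of Theorem \ref{thm:mass}},\vspace{0.1cm}\\
\min\{s,\,a+b-s\}&\mbox{in the setting of Theorem \ref{thm:mass2}}.
\end{array}\right.
$$

The next lemma follows Talenti's level set argument \cite{Ta}. Its last statement is an inequality of Payne--Rayner type, compare \cite{Ba,PR}.

\begin{lem}\label{lem:level}
We have
\begin{equation}\label{id}
Q=\int_{\O_+}\Phi''(u)|\n u|^2\,dm,
\end{equation}
and, for every continuous $g\ge0$,
\begin{equation}\label{rearr}
\int_{\O_+}g(u)|\n u|^2\,dm\le\int_0^ag(u^*)\frac{F^2}{I}\,ds.
\end{equation}
If moreover $I(s)=s$ on $(0,a)$, then
\begin{equation}\label{PR}
M_+\le a+\frac{\g^2}{2}.
\end{equation}
\end{lem}

\begin{proof}
Let $T$ be the essential supremum of $u$ in $\O$. Given a piecewise continuous function $g$, put $G(t)=\int_{t_*}^{\max\{t,t_*\}}g$, and test \eqref{gen} with $G(u)-G(0)\in H^1_0(\O)$. The constant gives no contribution, because either $G(0)=0$ or \eqref{flux} holds. By Fubini's theorem and equimeasurability,
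\begin{equation}\label{test}
\int_{\O_+}g(u)|\n u|^2\,dm=\int_{\O_+}G(u)\Phi'(u)\,dm=\int_{t_*}^Tg(t)F(\mu(t))\,dt.
\end{equation}
The choice $g=\Phi''$ gives \eqref{id}.

Extend $u$ by zero to $\R^2$ and let $P(t)$ be the perimeter of $\{u>t\}$ in $\R^2$. If $t>0$, this set lies in $\O$ and has $m$-measure $\mu(t)$. Levels $t\in(t_*,0)$ can occur only in Theorem \ref{thm:mass2}. For such $t$ the complement $\{u\le t\}$ lies in $\O$ and has $m$-measure at least $a+b-\mu(t)$. In both cases the planar isoperimetric inequality gives
$$
\left(\frac{P(t)}{4\pi}\right)^2\ge I(\mu(t))>0\qquad\mbox{for a.e. }t\in(t_*,T).
$$
The co-area formula, the Cauchy--Schwarz inequality and \eqref{test} with $g=\mathbf 1_{(t,t+h]}$ yield
$$
\left(\int_t^{t+h}\frac{P(\tau)}{4\pi}\,d\tau\right)^2\le\big(\mu(t)-\mu(t+h)\big)\int_t^{t+h}F(\mu(\tau))\,d\tau.
$$
Dividing by $h^2$ and letting $h\to0^+$, we find
$$
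I(\mu(t))\le-\mu'(t)\,F(\mu(t))\qquad\mbox{for a.e. }t\in(t_*,T).
$$
In particular, for a.e. such $t$ we have $\mu'(t)<0$, and hence $u^*(\mu(t))=t$. Since $\mu$ is monotone, every Borel function $\eta\ge0$ satisfies
\begin{equation}\label{change}
\int_{t_*}^T\eta(\mu(t))\,dt\le\int_{t_*}^T\Big(\frac{\eta F}{I}\Big)(\mu(t))\,\big(-\mu'(t)\big)\,dt\le\int_0^a\frac{\eta F}{I}\,ds.
\end{equation}
Taking $\eta=g(u^*)F$ and using \eqref{test}, we get \eqref{rearr}. If $I(s)=s$, take $\eta(s)=s\,q(s)$ and use \eqref{norm} to obtain
$$
M_+-a=\int_{t_*}^T\Phi'(t)\mu(t)\,dt\le\int_0^aqF\,ds=\frac{\g^2}2.
$$
This is \eqref{PR}.
\end{proof}

Since $\Phi''\le\Phi$, formulas \eqref{id} and \eqref{rearr} give
\begin{equation}\label{key}
Q\le\int_0^a\Phi(u^*)\frac{F^2}{I}\,ds.
\end{equation}
The function $\Phi(u^*)$ is nonincreasing on $(0,a)$. Therefore, when $I(s)=s$, inequalities \eqref{key} and \eqref{H1} already show that $M_+\ge\s$. We shall need this bound with an explicit remainder.

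\begin{pro}\label{pro:gain}
If $I(s)=s$ on $(0,a)$, then
\begin{equation}\label{gain}
M_+\ge\s+\frac{3}{64}\,\frac{\g^2}{a+\g}.
\end{equation}
\end{pro}

\begin{proof}
For $\xi\ge0$ let
$$
\psi(\xi)=\int_0^\xi\frac{\tau}{1+\tau}\,d\tau\ge\frac{\xi^2}{2(1+\xi)},
$$
and for $t\ge t_*$ let $\Psi(t)=\Phi(t)-\psi(\Phi'(t))$. Integrating $\Phi'''\le\Phi''$ from $t_*$ and using $\Phi''(t_*)\le\Phi(t_*)=1$, we get $\Phi''\le1+\Phi'$ on $[t_*,\infty)$. Hence
$$
\Psi'=\Phi'\left(1-\frac{\Phi''}{1+\Phi'}\right)\ge0,\qquad\Psi(t_*)=1.
$$
So $\Psi(u^*)$ is positive and nonincreasing on $(0,a)$. The same is true of $\psi(q)/q$, because $\psi$ is convex, $\psi(0)=0$ and $q$ is nonincreasing.

In \eqref{key} we split
$$
\Phi(u^*)=\Psi(u^*)+\frac{\psi(q)}{q}\,q,
$$
and apply \eqref{H1} to the first term and \eqref{H2} to the second. With $R=\int_0^a\psi(q)\,ds$, division by $Q>0$ gives
$$
1\le\frac{M_+-R}{\s}+\frac58R.
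$$
Since $\s<1.45$, it follows that
$$
M_+\ge\s+\Big(1-\frac58\s\Big)R\ge\s+\frac3{32}R.
$$
Finally, by the Cauchy--Schwarz inequality,
$$
R\ge\frac12\int_0^a\frac{q^2}{1+q}\,ds\ge\frac{\g^2}{2(a+\g)},
$$
and \eqref{gain} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Here $I(s)=s$ and $\g>0$. By Proposition \ref{pro:gain},
$$
\int_\O\Phi(u)\,dx\ge4\pi M_+>4\pi\s=\pi j_0^2,
$$
as claimed.
\end{proof}

\section{The mass inequality with zero total flux}\label{sec:flux}

In this section $u$ satisfies the assumptions of Theorem \ref{thm:mass2}, and we keep the notation of Section \ref{sec:mass}. Using \eqref{refl} if necessary, we assume
$$
0<a\le b.
$$
Then $I(s)=s$ on $(0,a)$, so \eqref{PR} and \eqref{gain} hold. For the mass of the larger set $\O_-$ we use two lower bounds. The first is effective when $a$ and $b$ are close, and the second when $b$ or $\g$ is large.

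\begin{lem}\label{lem:large}
We have
\begin{equation}\label{loss}
M_-\ge\s-\s^2\,\frac{(b-a)^2}{4ab}
\end{equation}
and
\begin{equation}\label{mink}
M_-\ge\sqrt{b^2+\g^2}.
\end{equation}
\end{lem}

\begin{proof}
Apply the construction of Section \ref{sec:mass} to the reflected solution \eqref{refl}. This produces functions $q_-$ and $F_-$ on $(0,b)$ and a number $Q_-=\int_0^bq_-^2>0$, while $I$ is unchanged. Let $w$ be the decreasing rearrangement of $\Phi(u)|_{\O_-}$, so that $\int_0^bw=M_-$. Inequality \eqref{key} now reads
\begin{equation}\label{key-}
Q_-\le\int_0^bw\,\frac{F_-^2}{I}\,ds.
\end{equation}
The function $1/I(s)-1/s$ is nonnegative and vanishes for $s\le(a+b)/2$. Its integral is
$$
\ell=\int_{(a+b)/2}^b\left(\frac1{a+b-s}-\frac1s\right)ds=\ln\frac{(a+b)^2}{4ab}\le\frac{(b-a)^2}{4ab}.
$$
For $0<s\le r\le b$ the Cauchy--Schwarz inequality gives $F_-(s)^2\le rQ_-$. Together with Lemma \ref{lem:bessel}, this yields
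$$
\int_0^r\frac{F_-^2}{I}\,ds\le\left(\frac1\s+\ell\right)r\,Q_-\qquad\mbox{for }0<r\le b.
$$
By \eqref{layer} and \eqref{key-} we obtain $1\le(\s^{-1}+\ell)M_-$. Thus
$$
M_-\ge\frac{\s}{1+\s\ell}\ge\s-\s^2\ell,
$$
which proves \eqref{loss}.

The derivative of $\Phi^2-(\Phi')^2$ is $2\Phi'(\Phi-\Phi'')$. It is nonpositive for $t<t_*$ and nonnegative for $t>t_*$. Therefore $\Phi\ge\sqrt{1+(\Phi')^2}$ in $\R$. By \eqref{flux} we have $\int_{\O_-}|\Phi'(u)|\,dm=\g$. The triangle inequality for the integral of the vector $(1,|\Phi'(u)|)$ over $\O_-$ then gives \eqref{mink}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass2}]
Since $\int_\O\Phi(u)\,dx\ge4\pi(M_++M_-)$ and $8\pi\s=2\pi j_0^2$, it suffices to prove that
\begin{equation}\label{goal}
M_++M_->2\s.
\end{equation}

\medskip
\textbf{CASE 1}. Suppose that $M_-\ge\s$. By \eqref{gain} we have $M_+>\s$, and \eqref{goal} follows.

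\medskip
\textbf{CASE 2}. Suppose that $M_-<\s$. Then \eqref{mink} gives $a\le b<\s$ and
\begin{equation}\label{up}
\g^2<(\s-b)(\s+b).
\end{equation}
On the other hand, $M_+>\s$ and \eqref{PR} give
\begin{equation}\label{low}
\g^2>2(\s-a).
\end{equation}
Combining these inequalities, we get $2(\s-a)<\s^2-a^2$. Hence
\begin{equation}\label{range}
2-\s<a\le b<\s.
\end{equation}

We first estimate the gain on $\O_+$. By \eqref{up} we have $a^2+\g^2<\s^2$, so that $a+\g<\sqrt2\,\s<2.1$. Then \eqref{gain} implies
\begin{equation}\label{plus}
M_+\ge\s+\frac{\g^2}{50}.
\end{equation}

Next we estimate the loss on $\O_-$. Let $z=\s+b-2$, which is positive by \eqref{range}. From \eqref{low} and \eqref{up},
$$
0\le b-a=(\s-a)-(\s-b)<\frac{\g^2}2-\frac{\g^2}{\s+b}=\frac{\g^2z}{2(\s+b)}.
$$
Squaring and using \eqref{up} once more, we find
$$
\frac{(b-a)^2}{4ab}\le\frac{\g^4z^2}{16\,ab\,(\s+b)^2}\le\frac{\g^2}{16}\cdot(\s-b)z\cdot\frac zb\cdot\frac1{a(\s+b)}.
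$$
Since $(\s-b)+z=2(\s-1)$, we have $(\s-b)z\le(\s-1)^2$. By \eqref{range},
$$
\frac zb=1-\frac{2-\s}b\le\frac{2(\s-1)}\s,\qquad a(\s+b)\ge2(2-\s).
$$
Consequently, as $1<\s<1.45$,
$$
\s^2\,\frac{(b-a)^2}{4ab}\le\frac{\s(\s-1)^3}{16(2-\s)}\,\g^2\le\frac{1.45\cdot(0.45)^3}{16\cdot0.55}\,\g^2<\frac{\g^2}{60}.
$$
Thus \eqref{loss} gives $M_-\ge\s-\g^2/60$. Adding \eqref{plus}, we conclude that
$$
M_++M_-\ge2\s+\frac{\g^2}{300}.
$$
Since $\g>0$, this proves \eqref{goal}.
\end{proof}

\section{Uniqueness of solutions of the neutral mean field equations}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:P} $(i)$, $(ii)$ and of Theorem \ref{thm:JM} $(i)$]
If $\cP=\delta_0$, then both \eqref{SS} and \eqref{Neri} reduce to $\D u=0$. So assume $\cP\ne\delta_0$.

Let $u\not\equiv0$ solve \eqref{SS}, and define
$$
\Phi(t)=\rho\int_{[-1,1]}\frac{e^{\alpha t}}{\int_\O e^{\alpha u}\,dx}\,\cP(d\alpha).
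$$
This function is admissible by Example \ref{ex}, and $u$ solves \eqref{gen}. Moreover,
$$
\int_\O\Phi(u)\,dx=\rho,\qquad\int_\O\Phi'(u)\,dx=\rho\int_{[-1,1]}\alpha\,\cP(d\alpha)=0.
$$
Theorem \ref{thm:mass2} gives $\rho>2\pi j_0^2$, which proves Theorem \ref{thm:P} $(i)$. Taking $\cP=\frac12(\delta_1+\delta_{-1})$ and replacing $\rho$ by $2\rho$, we obtain Theorem \ref{thm:JM} $(i)$.

Now let $u\not\equiv0$ solve \eqref{Neri}, let $Z$ be the denominator in that equation, and define
$$
\Phi(t)=\frac\rho Z\int_{[-1,1]}e^{\alpha t}\,\cP(d\alpha).
$$
Again $\Phi$ is admissible, $u$ solves \eqref{gen} and the mass equals $\rho$. This time neutrality gives $\Phi'(0)=0$, so $\rho>\pi j_0^2$ by Theorem \ref{thm:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} $(i)$]
Let $u\not\equiv0$ solve \eqref{sinh}. After a dilation, which does not change $\lambda_1(\O)|\O|$, we have
$$
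-\D u=\sinh u,\qquad\rho=\int_\O\cosh u\,dx.
$$
We may assume that $u^+=\max\{u,0\}\not\equiv0$. We use the notation of Section \ref{sec:mass} with $\Phi=\cosh$, $t_*=0$ and $I(s)=s$, and we put $\lambda_1=\lambda_1(\O)$ and
$$
E=\int_{\O_+}(\cosh u-1)\,dm.
$$
Testing the equation with $u^+$ and using the Cauchy--Schwarz and Poincar\'e inequalities, we get
$$
\int_{\O_+}|\n u|^2\,dm\le\frac Q{\lambda_1}.
$$
Since $\cosh t-1=\tanh(t/2)\sinh t$, we can apply \eqref{rearr} and then \eqref{H2} with $w=\tanh(u^*/2)$. This gives
$$
\int_{\O_+}(\cosh u-1)|\n u|^2\,dm\le\int_0^awq\,\frac{F^2}s\,ds<\frac58\,EQ.
$$
By \eqref{id}, the two left-hand sides add up to $Q$. Hence $\frac1{\lambda_1}+\frac58E>1$, and
$$
\rho\ge|\O|+4\pi E=\lambda_1|\O|\cdot\frac1{\lambda_1}+\frac{32\pi}5\cdot\frac58E>\min\Big\{\lambda_1|\O|,\frac{32\pi}5\Big\}.
$$
This proves $(i)$.
\end{proof}

\section{Optimality and the Onofri-type inequalities}\label{sec:sharp}

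Equations \eqref{JM} and \eqref{sinh} are the Euler--Lagrange equations on $H^1_0(\O)$ of
\begin{align*}
\mathcal J_\rho(u)&=\frac12\int_\O|\n u|^2\,dx-\rho\ln\fint_\O e^u\,dx-\rho\ln\fint_\O e^{-u}\,dx,\\
\mathcal N_\rho(u)&=\frac12\int_\O|\n u|^2\,dx-\rho\ln\fint_\O\cosh u\,dx,
\end{align*}
respectively. Both functionals vanish at $u\equiv0$. Moser's inequality \cite{Mo} provides an absolute constant $C$ such that
$$
\ln\fint_\O e^{v}\,dx\le\frac1{16\pi}\int_\O|\n v|^2\,dx+C\qquad\mbox{for all }v\in H^1_0(\O).
$$
Apply it to the positive and negative parts of $u$ in the case of $\mathcal J_\rho$, and to $|u|$ in the case of $\mathcal N_\rho$. It follows that both functionals are coercive for $\rho<8\pi$. The exponential integrals are sequentially weakly continuous, by the same inequality and Rellich's theorem. Hence, for $\rho<8\pi$, each functional attains its minimum, and every minimizer solves the corresponding equation.

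\begin{proof}[Proof of Theorem \ref{thm:JM} $(ii)$]
Let $\pi j_0^2<\rho<8\pi$, so that $2\rho/j_0^2>2\pi$. Joining two disjoint unit disks by a thin channel, we find a smooth simply-connected domain $\O$ which contains both disks and satisfies $|\O|<2\rho/j_0^2$.

Let $\varphi\in H^1_0(\O)$ be the difference of the positive normalized first Dirichlet eigenfunctions of the two disks, each extended by zero. Then $\int_\O\varphi\,dx=0$ and
$$
\mathcal J_\rho(\varepsilon\varphi)=\varepsilon^2\left(\frac{j_0^2}2-\frac\rho{|\O|}\right)\int_\O\varphi^2\,dx+o(\varepsilon^2).
$$
This is negative for small $\varepsilon\ne0$. So any minimizer of $\mathcal J_\rho$ is a nontrivial solution of \eqref{JM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} $(ii)$]
Let $\varphi$ be a first Dirichlet eigenfunction of $\O$. Then
$$
\mathcal N_\rho(\varepsilon\varphi)=\frac{\varepsilon^2}2\left(\lambda_1(\O)-\frac\rho{|\O|}\right)\int_\O\varphi^2\,dx+o(\varepsilon^2)
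$$
is negative for small $\varepsilon\ne0$. So any minimizer of $\mathcal N_\rho$ is a nontrivial solution of \eqref{sinh}.
\end{proof}

\begin{rem}
The solutions of \eqref{JM} just constructed have mass $2\rho$, which can be arbitrarily close to $2\pi j_0^2$. On a disk, the solutions of \eqref{sinh} have mass $\rho$, which can be arbitrarily close to $\pi j_0^2$. This proves that the constants in Theorems \ref{thm:mass}, \ref{thm:mass2} and \ref{thm:P} are optimal.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\rho=\pi j_0^2<8\pi$. By Theorems \ref{thm:JM} $(i)$ and \ref{thm:P} $(ii)$, the only critical point of $\mathcal J_\rho$ or of $\mathcal N_\rho$ is $u\equiv0$. It is therefore the unique minimizer of each, so both functionals are positive at every $u\not\equiv0$. This gives \eqref{on1} and \eqref{on2}, together with the equality case.

For every $\rho\in(\pi j_0^2,8\pi)$, the two preceding proofs provide a domain on which $\mathcal J_\rho$ takes negative values, and show that $\mathcal N_\rho$ takes negative values on a disk. Hence the constant cannot be lowered in either inequality.
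\end{proof}

\end{document}
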